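\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{\partial}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Ad}{\operatorname{Ad}}
\allowdisplaybreaks

\title{Classification and nondegeneracy of Toda systems\\ without the finite mass condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Toda system
\[
\Delta u_i+\sum_{j=1}^n a_{ij}e^{u_j}=0\quad\text{in }\R^2,\qquad 1\le i\le n,
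\]
where $(a_{ij})$ is the Cartan matrix of any complex simple Lie algebra $\fg$. No integrability of $e^{u_i}$ is assumed.
(i) We classify the solutions having one component bounded from above. They form an explicit family with $\dim\fg+2n$ real parameters. For $n=1$ this is a theorem of Eremenko, Gui, Li and Xu.
(ii) We prove that growth is quantized. Unless the masses are finite or grow faster than every power,
\[
\max_{|z|=r}u_i=(2\sigma-2)\log r+O(1),\qquad \int_{B_r}e^{u_i}dx\sim c_ir^{\sigma},\qquad 1\le i\le n,
\]
where $\sigma=k/d$, $k$ is an integer and $d$ is a fundamental degree of $\fg$.
(iii) At every solution in (i), the bounded kernel of the linearized system has dimension exactly $\dim\fg$.
\end{abstract}

\section{Introduction}
Let $\fg$ be a complex simple Lie algebra of rank $n$, with Cartan matrix $A=(a_{ij})$. This article is concerned with the associated Toda system
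\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^n a_{ij}e^{u_j}=0,\qquad 1\le i\le n,
\end{equation}
in $\R^2=\C$, or in a neighborhood of infinity. When $\fg=\mathfrak{sl}_{n+1}$ this is the $SU(n+1)$ Toda system, which expresses the Pl\"ucker formulas for an unramified holomorphic curve in $\mathbb{CP}^n$. When $n=1$ it is the Liouville equation.

Entire solutions are well understood under the finite mass condition
\begin{equation}\label{fm}
\int_{\R^2}e^{u_i}dx<\infty\quad\text{for all }1\le i\le n.
\end{equation}
They were classified by Chen and Li \cite{CL} for $n=1$ and by Jost and Wang \cite{JW} for $SU(n+1)$. Lin, Wei and Ye \cite{LWY} allowed a singular source and proved nondegeneracy. For general $\fg$, see Karmakar, Lin, Nie and Wei \cite{KLNW}. Bounds on the mass are also assumed in the blowup analysis of \eqref{toda}; see for instance \cite{N}. Without such bounds, rescaling at a maximum point gives only an upper bound for the limit, and \eqref{fm} may fail.

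For $n=1$, Eremenko, Gui, Li and Xu \cite{EGLX} removed condition \eqref{fm}. They found all solutions which are bounded from above, showed that $\limsup u/\log|z|$ takes only discrete values, and proved that concave solutions are one-dimensional. To our knowledge, the corresponding questions have remained open for $n\ge2$. We answer them here for every $\fg$.

\medskip
We first fix the notation. Let $e_i,f_i,h_i$ be Chevalley generators of $\fg$ and let $\alpha_i$ be the simple roots, with $a_{ij}=\alpha_i(h_j)$. Let $G$ be the simply connected group of $\fg$. The antilinear anti-involution given by $e_i^*=f_i$, $h_i^*=h_i$ defines the compact form $\fk=\{\xi:\xi^*=-\xi\}$, with group $K\subset G$. Let $V_i$ be the $i$-th fundamental representation, with a $K$-invariant hermitian norm and a unit highest weight vector $v_i$.

Write $\fg=\bigoplus\fg_k$ for the grading by the height of roots, and set
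\[
\fb=\bigoplus_{k\ge0}\fg_k,\qquad \fn=\bigoplus_{k\ge1}\fg_k,\qquad f=\frac12\sum_{i=1}^nf_i.
\]
By Kostant \cite{K}, $\operatorname{ad}f$ is injective on $\fn$, and we can fix a decomposition
\begin{equation}\label{slice}
\fb=[f,\fn]\oplus\fs,\qquad \fs=\operatorname{span}(s_1,\dots,s_n),\quad s_j\in\fg_{d_j-1}.
\end{equation}
Here $2=d_1\le\dots\le d_n$ are the fundamental degrees of $\fg$, and $d_n$ is the Coxeter number. For $SU(n+1)$ we have $d_j=j+1$. All entries of $A^{-1}=(a^{ij})$ are positive. In terms of $U_i=\sum_ja^{ij}u_j$, system \eqref{toda} reads
\begin{equation}\label{todaU}
\Delta U_i+e^{u_i}=0,\qquad 1\le i\le n.
\end{equation}

\begin{theorem}\label{T1}
For a solution $u$ of \eqref{toda} in $\R^2$, the following are equivalent:
\begin{itemize}
\item[(i)] one component $u_i$ is bounded from above;
\item[(ii)] all components are bounded from above;
\item[(iii)] there are $g\in G$ and $X\in f+\fs$ such that
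\begin{equation}\label{formula}
e^{-U_i(z)}=\big|g\,e^{zX}v_i\big|^2,\qquad 1\le i\le n.
\end{equation}
\end{itemize}
Every pair $(g,X)$ defines a solution, and the solution determines $X$ and the coset $Kg$. Condition \eqref{fm} holds if and only if $X=f$.
\end{theorem}

These solutions therefore depend on $\dim\fg+2n$ real parameters, where $\dim\fg$ is the complex dimension. For $SU(n+1)$ this number is $n(n+4)$, against $n(n+2)$ under \eqref{fm}. The appendix gives an elementary form of \eqref{formula} in that case.

Theorem \ref{T1} rests on the next result, which applies to all solutions defined near infinity. In particular it allows any finite number of singular sources. After a dilation we may assume that $u$ is smooth in $\Omega=\{|z|\ge1\}$. Put
\[
m_i(r)=\int_{1<|z|<r}e^{u_i}dx.
\]

\begin{theorem}\label{T2}
Let $u$ solve \eqref{toda} in $\Omega$. Exactly one of the following holds as $r\to\infty$.
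\begin{itemize}
\item[(a)] All the $m_i(r)$ are bounded.
\item[(b)] There are an index $j$, an integer $k\ge1$ and constants $c_i>0$ such that, with $\sigma=k/d_j$,
\begin{equation}\label{growth}
m_i(r)=(c_i+o(1))r^\sigma,\qquad \max_{|z|=r}u_i=(2\sigma-2)\log r+O(1)\qquad\text{for all }i.
\end{equation}
\item[(c)] $\log m_i(r)/\log r\to\infty$ for all $i$.
\end{itemize}
Every value $\sigma=k/d_j$ occurs. The values which occur for solutions in $\R^2$ are exactly those with $\sigma\ge1$.
\end{theorem}

For entire solutions of the $SU(3)$ system, for example, the exponent $2\sigma-2$ takes the values $0,\frac23,1,\frac43,2,\dots$. The gap below the least value of $\sigma$ gives sharp criteria for finite mass which involve a single component.

\begin{corollary}\label{C1}
\begin{itemize}
\item[(i)] Let $u$ solve \eqref{toda} in $\R^2$. Suppose that for one index $i$, either $u_i(z)\to-\infty$ as $|z|\to\infty$, or $\liminf_{r\to\infty}r^{-1}\int_{B_r}e^{u_i}dx=0$. Then \eqref{fm} holds.
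\item[(ii)] Let $u$ solve \eqref{toda} in a punctured neighborhood of $0$. Suppose that $|z|^{2+2/d_n}e^{u_i}\to0$ as $z\to0$ for one index $i$. Then all the $e^{u_j}$ are integrable near $0$.
\end{itemize}
The conclusions fail if the quantities in the hypotheses are only assumed to be bounded from above.
\end{corollary}

\begin{corollary}\label{C2}
If all components of a solution in $\R^2$ are concave, then after a rotation the solution depends on one variable only.
\end{corollary}

Our last result gives the constants $c_i$ for the solutions of Theorem \ref{T1}, and the bounded solutions of the linearized system
\begin{equation}\label{lin}
\Delta\phi_i+\sum_{j=1}^na_{ij}e^{u_j}\phi_j=0\quad\text{in }\R^2,\qquad 1\le i\le n.
\end{equation}

\begin{theorem}\label{T3}
Let $u$ be given by \eqref{formula}, and put $F_i=ge^{zX}v_i$.
\begin{itemize}
\item[(i)] Mass formula: let $P_i\subset\C$ be the convex hull of the eigenvalues of $X$ on $V_i$. Then
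\[
\lim_{r\to\infty}\frac1r\int_{B_r}e^{u_i}dx=2\operatorname{Per}(P_i),
\]
where the perimeter of a segment is twice its length.
\item[(ii)] Nondegeneracy: the bounded real solutions of \eqref{lin} are exactly
\begin{equation}\label{kernel}
\phi_i=\sum_{j=1}^na_{ij}\frac{\langle YF_j,F_j\rangle}{|F_j|^2},\qquad Y\in\fg,\quad Y^*=Y.
\end{equation}
They form a space of real dimension $\dim\fg$.
\end{itemize}
\end{theorem}

The proofs use the holomorphic invariants $W_1,\dots,W_n$ of \eqref{toda}, which we define through the Drinfeld--Sokolov gauge \cite{DS,BF,KLNW}. From \cite{LWY} we take the technique of determining these invariants, and their linearizations, by Liouville's theorem. Under \eqref{fm} this works because the derivatives of $u$ decay. Here they do not, and we use instead a local estimate of $W_j$ by the $L^1$ norm of $u$ (Proposition \ref{P2}).

That estimate is a form of the lemma on the logarithmic derivative, which plays the same role in Frei's theorem on linear differential equations \cite{F}. The comparison of the masses of different components is the classical one for associated curves; see Eremenko \cite{E}. For $SU(n+1)$, these classical results already show that an unramified entire curve of finite order has rational order. As in \cite{EGLX}, our pointwise bounds come from asymptotic integration. The lower bound for each separate component uses the positivity of $A^{-1}$.

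\medskip
Section 2 recalls the invariants and section 3 proves the local estimate. Theorem \ref{T2} and Corollary \ref{C1} are proved in section 4. Section 5 contains the proofs of Theorem \ref{T1}, Theorem \ref{T3}(i) and Corollary \ref{C2}, and section 6 treats the nondegeneracy.

\section{Holomorphic frames and invariants}
The material of this section is known \cite{LS,BF,KLNW}. We include the proofs, because they will be linearized in section 6. Write $\p=\p_z$, $\bar\p=\p_{\bar z}$ and $U=\sum_jU_jh_j$. Then $\alpha_i(U)=u_i$ and $Uv_i=U_iv_i$.

\begin{lemma}[Drinfeld--Sokolov \cite{DS}]\label{LDS}
For any smooth $U$, there are a unique smooth map $\nu$ with values in $\exp\fn$ and unique functions $W_1,\dots,W_n$ such that
\[
\nu^{-1}(f-\p U)\nu+\nu^{-1}\p\nu=X:=f+\sum_{j=1}^nW_js_j.
\]
The functions $W_j$ and the components of $\log\nu$ are universal polynomials in the derivatives $\p^kU_l$, $k\ge1$. If $\p^kU_l$ is given the weight $k$, then $W_j$ is homogeneous of weight $d_j$.
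\end{lemma}
Indeed, \eqref{slice} determines $\log\nu$ and $X$ degree by degree.

\begin{proposition}\label{P1}
Let $D$ be a simply connected domain.
\begin{itemize}
\item[(i)] If $u$ solves \eqref{toda} in $D$, then the $W_j$ are holomorphic. There is a map $\Phi:D\to K$ such that $\Theta=\Phi e^{-U/2}\nu$ is holomorphic and
\begin{equation}\label{frame}
\Theta'=\Theta X,\qquad e^{-U_i}=|F_i|^2,\quad\text{where }F_i=\Theta v_i.
\end{equation}
\item[(ii)] Every holomorphic $\Theta:D\to G$ with $\Theta^{-1}\Theta'\in f+\fs$ arises in this way. Two such maps give the same solution if and only if they differ by a constant left factor in $K$.
\end{itemize}
\end{proposition}

\begin{proof}
For any real $U_1,\dots,U_n$, consider the $\fk$-valued form
\begin{equation}\label{conn}
\cA=\frac12\Big(-\p U+\sum_ie^{u_i/2}f_i\Big)dz+\frac12\Big(\bar\p U-\sum_ie^{u_i/2}e_i\Big)d\bar z.
\end{equation}
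Its curvature is $\frac14\sum_i(\Delta U_i+e^{u_i})h_i\,dz\wedge d\bar z$. So $\cA$ is flat exactly when $u$ solves \eqref{toda}.

(i) Choose $\Phi:D\to K$ with $\Phi^{-1}d\Phi=\cA$. Then $\Psi=\Phi e^{-U/2}$ satisfies
\[
\Psi^{-1}\p\Psi=f-\p U,\qquad \Psi^{-1}\bar\p\Psi=-\frac12\sum_ie^{u_i}e_i.
\]
Hence $\Theta=\Psi\nu$ satisfies $\Theta^{-1}\p\Theta=X$, and $Z=\Theta^{-1}\bar\p\Theta$ takes values in $\fn$. The compatibility condition is
\begin{equation}\label{compat}
\p Z+[X,Z]=\bar\p X\in\fs.
\end{equation}
Suppose that $Z\not\equiv0$, and let $Z_k$ be its lowest component which is not identically zero. The part of \eqref{compat} of degree $k-1$ gives $[f,Z_k]\in\fs$. By \eqref{slice} and the injectivity of $\operatorname{ad}f$ we get $Z_k=0$, a contradiction. Thus $Z=0$ and $\bar\p X=0$. Finally, $\nu v_i=v_i$ gives $|\Theta v_i|^2=e^{-U_i}$.

(ii) Define $\Phi$, $U$ and $\nu$ by the Iwasawa decomposition $\Theta=\Phi e^{-U/2}\nu$. Since $\bar\p\Theta=0$ and $\Theta^{-1}\Theta'\in f+\fb$, we have
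\[
\Phi^{-1}\bar\p\Phi\in\frac12\bar\p U+\fn,\qquad \Phi^{-1}\p\Phi\in\frac12\sum_ie^{u_i/2}f_i+\fb.
\]
Together with $\Phi^{-1}\p\Phi=-(\Phi^{-1}\bar\p\Phi)^*$, this forces $\Phi^{-1}d\Phi=\cA$. So $u$ is a solution, and $\nu$ is the map of Lemma \ref{LDS} by uniqueness. The solution determines $\nu$, and it determines $\Phi$ up to a constant left factor in $K$.
\end{proof}

From \eqref{todaU} and \eqref{frame} we obtain
\begin{equation}\label{metric}
e^{u_i}=\Delta\log|F_i|^2=\frac{4|F_i\wedge F_i'|^2}{|F_i|^4}.
\end{equation}
Since the $W_j$ are local expressions in $U$, they are single-valued on any domain.

\section{A local estimate for the invariants}
\begin{proposition}\label{P2}
Let $u$ solve \eqref{toda} in a neighborhood of $\overline{B_4}$, and let $M=1+\sum_l\int_{B_4}|u_l|dx$. Then
\[
|W_j(0)|^{1/d_j}\le CM,\qquad 1\le j\le n,
\]
where $C$ depends only on $\fg$.
\end{proposition}

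\begin{proof}
Fix $l$. The function $\log|F_l|^2=-U_l$ is subharmonic, and its norm in $L^1(B_4)$ is at most $CM$. Hence $\log|F_l|\le CM$ in $\overline{B_3}$, and $\log|F_l(z_1)|\ge-CM$ at some point $z_1\in B_{1/4}$. Choose an orthonormal basis of $V_l$ in which all coordinates of $F_l(z_1)$ have the same modulus. Each coordinate $y$ of $F_l$ then satisfies
\[
\log|y|\le CM\ \text{ in }\overline{B_3},\qquad \log|y(z_1)|\ge-CM.
\]
By Jensen's formula in $B_{11/4}(z_1)$, the function $y$ has at most $CM$ zeros $a$ in $\overline{B_2}$, counted with multiplicity. Put $y_0=y/\prod_a(z-a)$. The maximum principle gives $\log|y_0|\le CM$ in $B_3$, and we also have $\log|y_0(z_1)|\ge-CM$. As $\log|y_0|$ is harmonic in $B_2$, Harnack's inequality shows that it is $O(M)$ in $B_{3/2}$. Its derivatives are therefore $O(M)$ in $B_1$.

Let $S(z)=M+\sum|z-a|^{-1}$, where the sum runs over these zeros for all coordinates of $F_1,\dots,F_n$. In $B_1$ we obtain $|(y'/y)^{(k-1)}|\le C_kS^k$ for $k\ge1$. It follows that $|y^{(k)}|\le C_kS^k|y|$, and hence
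\[
|F_l^{(k)}|\le C_kS^k|F_l|\quad\text{in }B_1.
\]
Now $\p^kU_l$ is a polynomial of weight $k$ in the ratios $\langle F_l^{(p)},F_l\rangle/|F_l|^2$, the $p$-th ratio having weight $p$. So $|\p^kU_l|\le C_kS^k$, and Lemma \ref{LDS} gives $|W_j|^{1/d_j}\le CS$ in $B_1$. Since $|W_j|^{1/d_j}$ is subharmonic and $\int_{B_1}S\,dx\le CM$, the mean value inequality completes the proof.
\end{proof}

The function $u(z_0+R\,\cdot)+2\log R$ is again a solution, with invariants $R^{d_j}W_j(z_0+R\,\cdot)$. Taking $|z_0|=r\ge4$ and $R=r/8$, we get for every solution in $\Omega$
\begin{equation}\label{West}
\max_{|z|=r}|W_j|^{1/d_j}\le\frac Cr\Big(\log r+\frac1{r^2}\sum_l\int_{r/2<|z|<2r}|u_l|dx\Big).
\end{equation}

\section{Quantization of the growth}
We prove Theorem \ref{T2} in four steps. Let $u$ be a solution in $\Omega$. The constants may now depend on $u$.

\subsection{Step 1}
We show that if (c) fails, then every $W_j$ is meromorphic at $\infty$.

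Denote averages over $|z|=r$ by a bar, and put
\[
T_i(r)=\frac1{2\pi}\int_1^r\frac{m_i(t)}t\,dt\le m_i(r)\log r.
\]
Integrating \eqref{todaU}, we find for $r\ge2$
\begin{equation}\label{avg}
\overline{U_i}=-T_i+O(\log r),\qquad \overline{u_i}=-2T_i+\sum_{j\ne i}|a_{ij}|T_j+O(\log r).
\end{equation}
There is $t\in[r,2r]$ with $\overline{u_i}(t)\le\overline{e^{u_i}}(t)\le m_i(2r)$. If $a_{ij}<0$, then \eqref{avg} at the radius $t$ gives
\[
T_j(r)\le T_j(t)\le C\big(1+m_i(2r)\big)\log r.
\]
Since $m_j(r)\le CT_j(2r)$, we get $m_j(r)\le C(1+m_i(4r))\log r$. The Dynkin diagram is connected, so
\begin{equation}\label{compare}
m_j(r)\le C\big(1+m_i(4^nr)\big)(\log r)^n\qquad\text{for all }i,j.
\end{equation}
Next, $|u_l|=2u_l^+-u_l$ and \eqref{avg} give $\overline{|u_l|}\le2\overline{e^{u_l}}+2T_l+C\log r$. We insert this in \eqref{West} and use \eqref{compare}. The result is
\[
\max_{|z|=r}|W_j|^{1/d_j}\le\frac Cr\big(1+m_i(4^{n+1}r)\big)(\log r)^{n+1}\qquad\text{for all }i,j.
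\]
If (c) fails, then for some $i$ the right side is bounded by a fixed power of $r$ along a sequence $r\to\infty$. By Cauchy's inequalities, the Laurent series of each $W_j$ has only finitely many positive powers.

\subsection{Step 2}
In Steps 2 and 3 we assume only that the $W_j$ are meromorphic at $\infty$. Let $\deg W_j$ be the highest power in the Laurent series, with $\deg0=-\infty$, and define
\begin{equation}\label{sigma}
\sigma=\max\Big\{0,\ 1+\frac{\deg W_1}{d_1},\ \dots,\ 1+\frac{\deg W_n}{d_n}\Big\}.
\end{equation}
This is the usual slope of an oper; see \cite{CK}. If $\sigma>0$, it has the form $k/d_j$. If $u$ is a solution in $\R^2$, the $W_j$ are polynomials, so that either they all vanish or $\sigma\ge1$.

We need the following classical theorem \cite[\S19]{W}. Consider a monic linear equation of order $m$ whose coefficients are meromorphic at $\infty$. There are polynomials $q_1,\dots,q_m$ in a root of $z$, without constant terms, with the following property. Each ray on the Riemann surface of $\log z$ lies in an open sector in which the equation has a basis of solutions
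\begin{equation}\label{basis}
y_a=e^{q_a(z)}z^{\rho_a}(\log z)^{k_a}(1+o(1)),\qquad 1\le a\le m.
\end{equation}
After shrinking the sector, Cauchy's estimate gives $y_a'/y_a=q_a'+O(1/z)$.

Take $\Theta$ on the universal cover of $\Omega$, fix $i$ and write $F=F_i$. Then $F^{(k)}=\Theta\xi_k$, where $\xi_0=v_i$ and $\xi_{k+1}=\xi_k'+X\xi_k$. The vectors $\xi_k$ are meromorphic at $\infty$. Let $m$ be the first index for which $\xi_m$ is a combination of $\xi_0,\dots,\xi_{m-1}$ with meromorphic coefficients. Then $F$ solves a scalar equation of the above type. In each sector we may therefore write $F=\sum_ay_aw_a$ with constant vectors $w_a$. These vectors are linearly independent, because $F,F',\dots,F^{(m-1)}$ are independent for large $z$. So \eqref{frame} and \eqref{metric} give
\begin{equation}\label{asym}
e^{-U_i}\asymp\sum_a|y_a|^2,\qquad
e^{u_i}\asymp\sum_{a<b}\frac{|y_a|^2|y_b|^2}{\big(\sum_c|y_c|^2\big)^2}\,\Big|\frac{y_a'}{y_a}-\frac{y_b'}{y_b}\Big|^2,
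\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

We claim that $\deg q_a\le\sigma$. Let $\check\rho\in\fg_0$ be defined by $\alpha_l(\check\rho)=1$ for all $l$, and let $D=r^{(\sigma-1)\check\rho}$. By \eqref{sigma},
\[
D^{-1}XD=r^{\sigma-1}f+\sum_jr^{-(\sigma-1)(d_j-1)}W_js_j=O(r^{\sigma-1}).
\]
Along a ray we thus have $(\Theta D)^{-1}\p_r(\Theta D)=O(r^{\sigma-1})$, and Gronwall's inequality gives $\log|F|\le C(r^\sigma+\log r)$. The same bound holds for $\operatorname{Re}q_a$ on every ray of the Riemann surface. The leading term of a nonzero $q_a$ is positive on some ray, so the claim follows.

Finitely many sectors cover all directions in $\Omega$. Hence \eqref{asym} yields
\begin{equation}\label{upper}
e^{u_i}\le C|z|^{2\sigma-2}\quad\text{in }\Omega,\qquad 1\le i\le n.
\end{equation}
If $\sigma=0$, all the $q_a$ vanish and $U_i=O(\log r)$. Then $T_i=O(\log r)$ by \eqref{avg}, and we are in case (a).

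\subsection{Step 3}
We show that $\sigma>0$ implies \eqref{growth}. Write $q_a=\lambda_az^\sigma+o(|z|^\sigma)$, where $\lambda_a$ may be zero. By \eqref{asym}, uniformly in $\theta$,
\begin{equation}\label{H}
-r^{-\sigma}U_i(re^{\sqrt{-1}\theta})\longrightarrow H_i(\theta):=2\max_a\operatorname{Re}\big(\lambda_ae^{\sqrt{-1}\sigma\theta}\big).
\end{equation}
The function $H_i$ is continuous, and it is $2\pi$-periodic because $U_i$ is single-valued. Likewise
\begin{equation}\label{L}
-r^{-\sigma}u_i(re^{\sqrt{-1}\theta})\longrightarrow L_i(\theta):=\sum_ja_{ij}H_j(\theta),
\end{equation}
and $L_i\ge0$ by \eqref{upper}.

If all the $L_i$ vanished identically, \eqref{West} would give $|W_j|^{1/d_j}=o(r^{\sigma-1})$ for all $j$, contrary to \eqref{sigma}. Since $H_i=\sum_ja^{ij}L_j$ and all $a^{ij}>0$, we conclude that
\begin{equation}\label{ci}
c_i:=\sigma\int_0^{2\pi}H_i\,d\theta>0\qquad\text{for every }i.
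\end{equation}
By \eqref{avg}, $2\pi T_i(r)=(c_i/\sigma+o(1))r^\sigma$. For $t>1$, monotonicity gives
\[
2\pi\big(T_i(r)-T_i(r/t)\big)\le m_i(r)\log t\le2\pi\big(T_i(tr)-T_i(r)\big).
\]
Letting $r\to\infty$ and then $t\to1$, we obtain $m_i(r)=(c_i+o(1))r^\sigma$.

It remains to bound $\max_{|z|=r}u_i$ from below. Except at finitely many points of the circle, $H_i''+\sigma^2H_i=0$. If $H_i$ were of class $C^1$, its integral would vanish, contrary to \eqref{ci}. So $H_i$ has a corner $\theta_0$. Work in a sector around $\theta_0$. If $\theta_-<\theta_0<\theta_+$ are close enough to $\theta_0$, the maximum in \eqref{H} at $\theta_\pm$ is attained by a single value $\lambda_\pm$ of $\lambda_a$, and $\lambda_-\ne\lambda_+$. For large $r$, the function
\[
\max_{\lambda_a=\lambda_-}|y_a|-\max_{\lambda_a\ne\lambda_-}|y_a|
\]
therefore changes sign on the arc $|z|=r$, $\theta_-\le\arg z\le\theta_+$. At a zero $z_r$ there are $a,b$ with $\lambda_a\ne\lambda_b$ and $|y_a|=|y_b|=\max_c|y_c|$. The corresponding term of \eqref{asym} gives
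\[
e^{u_i(z_r)}\ge C^{-1}r^{2\sigma-2}.
\]
With \eqref{upper}, this proves \eqref{growth}. The three cases of Theorem \ref{T2} exclude each other, so the alternative is established.

By \eqref{L}, $L_i$ vanishes at every limit point of $\arg z_r$. As $\theta_\pm$ can be taken arbitrarily close to $\theta_0$, we have also shown that
\begin{equation}\label{corner}
L_i(\theta_0)=0\quad\text{at every corner $\theta_0$ of }H_i.
\end{equation}

\subsection{Step 4}
We show that all the stated values occur. For an integer $p\ge0$, solve $\Theta'=\Theta(f+z^ps_j)$ in $\C$. Proposition \ref{P1} gives a solution in $\R^2$, and by Steps 2 and 3 it satisfies (b) with $\sigma=1+p/d_j$.

Now take $p=0$, $X=f+s_j$ and $\Theta=e^{zX}$, and call the solution $u^0$. Let $\omega=e^{2\pi\sqrt{-1}/d_j}$ and $t=\exp(-2\pi\sqrt{-1}\,\check\rho/d_j)\in K$. Then $tXt^{-1}=\omega X$, so that $|e^{\omega zX}v_i|=|e^{zX}v_i|$. Thus $u^0(\omega z)=u^0(z)$. For $\sigma=k/d_j$, the functions
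\[
u_i(z)=u_i^0(z^\sigma)+2\log|\sigma z^{\sigma-1}|
\]
are therefore single-valued and solve \eqref{toda} in $\C\setminus\{0\}$. They satisfy \eqref{growth} with this $\sigma$. Theorem \ref{T2} is proved. \qed

\begin{proof}[Proof of Corollary \ref{C1}]
Each hypothesis in (i) excludes (c), and also excludes (b) with $\sigma\ge1$.

For (ii), consider the solution $\hat u(z)=u(1/z)-4\log|z|$ near infinity. It satisfies $e^{\hat u_i}=o(|z|^{2/d_n-2})$. This excludes (c), and it excludes (b) because $\sigma\ge1/d_n$. The inversion preserves the masses.

The examples of Step 4 with $\sigma=1$ and $\sigma=1/d_n$ give the last assertion.
\end{proof}

\section{Classification of solutions bounded from above}
\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that $u_i\le C$ for one $i$. Then (c) fails, so the $W_j$ are polynomials by Step 1. By Step 3, the number \eqref{sigma} satisfies $\sigma\le1$. Hence the $W_j$ are constants, and \eqref{frame} gives $\Theta=ge^{zX}$ with $g=\Theta(0)$. Thus (i) implies (iii).

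Conversely, by Proposition \ref{P1} every pair $(g,X)$ defines a solution, which determines $X$ and $Kg$. We have
\begin{equation}\label{left}
F_i'=\widetilde XF_i,\qquad \widetilde X=gXg^{-1}.
\end{equation}
By \eqref{metric}, $e^{u_i}\le4\|\widetilde X\|_{V_i}^2$ for every $i$, where $\|\cdot\|_{V_i}$ is the operator norm on $V_i$. So (iii) implies (ii), and (ii) clearly implies (i). Finally, \eqref{fm} is equivalent to $\sigma=0$, that is, to $X=f$.
\end{proof}

By \eqref{left}, each derivative of $U_i$ of positive order is a polynomial in the bounded ratios $\langle\widetilde X^pF_i,\widetilde X^qF_i\rangle/|F_i|^2$. For the solutions \eqref{formula} we therefore have
\begin{equation}\label{bdd}
\nabla^kU\in L^\infty(\R^2)\qquad\text{for all }k\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
If $X=f$, both sides vanish. Let $X\ne f$, so that $\sigma=1$. By \eqref{bdd} and Lemma \ref{LDS}, the map $\nu$ is bounded. The eigenvalues of $e^{-U/2}$ on $V_i$ have the form $\exp(-U_i/2+\sum_jk_ju_j/2)$ with $k_j\ge0$, so they are at most $Ce^{-U_i/2}$. Hence $|F_i|\le\|\Theta\|_{V_i}\le C|F_i|$. For large $|z|$ this gives
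\begin{equation}\label{support}
-U_i(z)=2\log\|e^{zX}\|_{V_i}+O(1)=2\max_{\lambda\in P_i}\operatorname{Re}(\lambda z)+O(\log|z|).
\end{equation}
Thus $H_i/2$ is the support function of the reflection of $P_i$ in the real axis. By Cauchy's formula its integral is $\operatorname{Per}(P_i)$, and \eqref{ci} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Since $\Delta u_i\le0$, system \eqref{toda} gives $e^{u_j}\le2e^{u_i}$ whenever $a_{ij}<0$. So all the differences $u_i-u_j$ are bounded. The function $w=U_1/\sum_ja^{1j}$ is concave and differs from each $u_j$ by a bounded function. It satisfies $-\Delta w\ge ce^w$ for some $c>0$.

Let $p\in\R^2$ and $\mu=\frac12(w(p)+\min_{\overline{B_1}}w)$. By concavity, $w\ge\mu$ in $B=B_{1/2}(p/2)$. Let $\varphi>0$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $\Lambda$. Then
\[
ce^\mu\int_Be^{w-\mu}\varphi\le\int_B(-\Delta w)\varphi\le\Lambda\int_B(w-\mu)\varphi\le\Lambda\int_Be^{w-\mu}\varphi.
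\]
Hence $ce^\mu\le\Lambda$ for every $p$. So $u$ is bounded from above, and Theorem \ref{T1} applies.

If $X=f$, then $u=O(\log|z|)$ by Step 2. Concavity would make $u$ constant, which is impossible. So $\sigma=1$. By \eqref{support} and \eqref{ci}, $H_1$ is the support function of a polygon or of a nontrivial segment. Its corners are the outer normals of the sides, and a combination of these normals with positive coefficients is zero.

All the $L_j$ coincide, because the differences $u_i-u_j$ are bounded. By \eqref{corner} and \eqref{L}, we get $u_j(re)/r\to0$ for every $j$ and each of these normals $e$. A concave function with this property is nondecreasing on every line of direction $e$. Since a positive combination of the normals vanishes, $\p_eu_j\equiv0$ for each of them and for all $j$.
\end{proof}

\section{Nondegeneracy}
We now prove Theorem \ref{T3}(ii). Let $u$ be given by \eqref{formula} and let $\phi$ be a bounded solution of \eqref{lin}. Put $\dot U_i=\sum_ja^{ij}\phi_j$ and $U^t=U+t\dot U$. Let $\cA^t$, $\nu^t$ and $X^t$ be associated with $U^t$ by \eqref{conn} and Lemma \ref{LDS}. A dot denotes the derivative at $t=0$.

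By \eqref{lin}, the curvature of $\cA^t$ is $O(t^2)$. This means that the $\fk$-valued form $\Ad(\Phi)\dot\cA$ is closed. Write it as $d\eta$ with $\eta:\C\to\fk$, and put
\[
\Phi^t=e^{t\eta}\Phi,\qquad \Theta^t=\Phi^te^{-U^t/2}\nu^t.
\]
Then $(\Phi^t)^{-1}d\Phi^t=\cA^t+O(t^2)$. The computation of Proposition \ref{P1} gives
\[
(\Theta^t)^{-1}\p\Theta^t=X+t\dot X+O(t^2),\qquad(\Theta^t)^{-1}\bar\p\Theta^t=tZ+O(t^2),
\]
where $Z$ takes values in $\fn$. At order $t$, the compatibility condition is $\p Z+[X,Z]=\bar\p\dot X\in\fs$. As for \eqref{compat}, it follows that $Z=0$ and that $\dot X=\sum_j\dot W_js_j$ is holomorphic. Hence $\xi=\dot\Theta\Theta^{-1}$ is holomorphic. Using $e^{-U_i^t}=|\Theta^tv_i|^2$, we find
\begin{equation}\label{xi}
\xi'=\Ad(\Theta)\dot X,\qquad \dot U_i=-\frac{\langle(\xi+\xi^*)F_i,F_i\rangle}{|F_i|^2}.
\end{equation}

\begin{lemma}
We have $\dot W_j\equiv0$ for all $j$.
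\end{lemma}

\begin{proof}
By Theorem \ref{T1} and \eqref{bdd}, the coefficients of \eqref{lin} are bounded together with all their derivatives. By elliptic estimates, so is $\dot U$. Now $\dot W_j$ is a linear combination of the derivatives $\p^k\dot U_l$, $k\ge1$, with bounded coefficients. It is therefore a bounded entire function, hence a constant.

Fix an integer $N$. For large $r$, the disc $B_r$ contains at least $cr^2/N^2$ disjoint discs of radius $N$, while the total mass in $B_r$ is $O(r)$ by Theorem \ref{T3}(i). So there is a point $z_N$ such that
\[
\sum_l\int_{B_N(z_N)}e^{u_l}dx\le\frac1N.
\]
A subsequence of $\dot U(z_N+\cdot)$ converges in $C^\infty_{\rm loc}(\R^2)$. The limit is bounded and harmonic, hence constant. Along this subsequence $\dot W_j(z_N)\to0$, so the constant $\dot W_j$ is zero.
\end{proof}

By \eqref{xi}, $\xi$ is constant, and $\phi$ has the form \eqref{kernel} with $Y=-(\xi+\xi^*)$.

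Conversely, let $Y^*=Y$. The function \eqref{kernel} is bounded. It is the derivative at $t=0$ of the solutions defined by the frames $e^{-tY/2}\Theta$, so it solves \eqref{lin}. Suppose that it vanishes identically, and decompose these frames as in Proposition \ref{P1}. Then $\dot U=0$, and $\dot\nu=0$ by Lemma \ref{LDS}. So $-Y/2=\dot\Phi\Phi^{-1}\in\fk$, which forces $Y=0$. The hermitian elements of $\fg$ form a real space of dimension $\dim\fg$, and the proof is complete. \qed

\section{Appendix: explicit formulas for $SU(n+1)$}
Here $V_k=\Lambda^k\C^{n+1}$, and we may take for $\fs$ the strictly upper triangular matrices supported in the first row. The characteristic polynomial identifies $f+\fs$ with the set of monic polynomials $P$ of degree $n+1$ whose roots have sum zero. The curve $F=F_1$ solves $P(\p)F=0$, and
\[
F\wedge F'\wedge\dots\wedge F^{(k-1)}=2^{-k(k-1)/2}F_k.
\]
Let $y_0,\dots,y_n$ be a basis of solutions of $P(\p)y=0$. Its Wronskian $w$ is constant. By Theorem \ref{T1}, the solutions bounded from above are exactly those given by
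\[
e^{-U_1}=\sum_{a,b=0}^nm_{ab}\,y_a\overline{y_b},\qquad
e^{-U_k}=2^{k(k-1)}\det\big(\p^p\bar\p^qe^{-U_1}\big)_{0\le p,q\le k-1},
\]
where $(m_{ab})$ is a positive hermitian matrix with $|w|^2\det(m_{ab})=2^{-n(n+1)}$. The choice $P(\lambda)=\lambda^{n+1}$ gives the solutions of Jost and Wang.

For $n=1$, every solution of infinite mass in this list is periodic in one direction. This is no longer so for $n=2$. Take $P(\lambda)=\lambda^3-1$ and $\omega=e^{2\pi\sqrt{-1}/3}$, and let
\[
S_\pm(z)=\sum_{a=0}^2e^{\pm2\operatorname{Re}(\omega^az)}.
\]
With $y_a=e^{\omega^az}$ and $m_{ab}=\delta_{ab}/12$, we obtain
\[
e^{u_1}=\frac{12\,S_-}{S_+^2},\qquad e^{u_2}=\frac{12\,S_+}{S_-^2}.
\]
Each component concentrates along three rays, and $\int_{B_r}e^{u_i}dx\sim6\sqrt3\,r$. In this example $U_1$ and $U_2$ are concave, so the hypothesis of Corollary \ref{C2} cannot be replaced by concavity of the $U_i$.

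\begin{thebibliography}{99}
\bibitem{BF} J. Balog, L. Feh\'er, L. O'Raifeartaigh, P. Forg\'acs and A. Wipf, Toda theory and $W$-algebra from a gauged WZNW point of view, Ann. Physics 203 (1990), 76--136.
\bibitem{CK} T.-H. Chen and M. Kamgarpour, Preservation of depth in the local geometric Langlands correspondence, Trans. Amer. Math. Soc. 369 (2017).
\bibitem{CL} W. Chen and C. Li, Classification of solutions of some nonlinear elliptic equations, Duke Math. J. 63 (1991), 615--622.
\bibitem{DS} V. G. Drinfeld and V. V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, J. Soviet Math. 30 (1985), 1975--2036.
\bibitem{E} A. Eremenko, A Toda lattice in dimension 2 and Nevanlinna theory, J. Math. Phys. Anal. Geom. 3 (2007), 39--46.
\bibitem{EGLX} A. Eremenko, C. Gui, Q. Li and L. Xu, Rigidity results on Liouville equation, arXiv:2207.05587.
\bibitem{F} M. Frei, \"Uber die L\"osungen linearer Differentialgleichungen mit ganzen Funktionen als Koeffizienten, Comment. Math. Helv. 35 (1961), 201--222.
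\bibitem{JW} J. Jost and G. Wang, Classification of solutions of a Toda system in $\R^2$, Int. Math. Res. Not. (2002), 277--290.
\bibitem{KLNW} D. Karmakar, C.-S. Lin, Z. Nie and J. Wei, Total masses of solutions to general Toda systems with singular sources, Adv. Math.
\bibitem{K} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. 81 (1959), 973--1032.
\bibitem{LS} A. N. Leznov and M. V. Saveliev, Group-Theoretical Methods for Integration of Nonlinear Dynamical Systems, Birkh\"auser, 1992.
\bibitem{LWY} C.-S. Lin, J. Wei and D. Ye, Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources, Invent. Math. 190 (2012), 169--207.
\bibitem{N} Z. Nie, Analysis of blowup masses in constant-coefficient Toda systems: $W$-invariants and Weyl orbits, arXiv:2610.38905.
\bibitem{W} W. Wasow, Asymptotic Expansions for Ordinary Differential Equations, Interscience, 1965.
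\end{thebibliography}

\end{document}
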